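\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Permeability of the Poisson Boolean model with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract:}
We consider the Poisson Boolean model in $\R^d$, $d\ge2$, whose grains are convex bodies with an arbitrary rotation-invariant law. We call this law \emph{permeable} if the vacant set has an unbounded component at some positive intensity. For balls this is known to be equivalent to a finite mean volume. We find the necessary and sufficient condition for general convex grains. Let $W(r)$ be $r$ times the mean product of the $d-1$ largest diameters, taken over the event that all of them are at least~$r$. The law is permeable if and only if the mean volume is finite and $\int_1^\infty W(r)^{d+1}\dd r/r<\infty$. In this case the critical intensity equals $1/\sup W$ up to factors that depend only on the dimension. Nothing is assumed about the regularity of the tails or the dependence between the diameters. We also give a moment condition for permeability that does not require rotation invariance.
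\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}\label{sec:intro}

Let $d\ge2$ and let $C$ be a random convex body in $\R^d$ which almost surely contains some ball of a fixed radius $\epsilon>0$. Unless we say otherwise, the law of $C$ is invariant under rotations about the origin. Given a Poisson process $\mathscr P$ of intensity $u>0$ in $\R^d$ and independent copies $\widetilde C_x$ of $C$, the \emph{Poisson Boolean model} and its \emph{vacant set} are
\[
\mathscr C:=\bigcup_{x\in\mathscr P}(x+\widetilde C_x)\qquad\text{and}\qquad \mathscr V:=\R^d\setminus\mathscr C .
\]
Following Gracar, Korfhage and M\"orters~\cite{GKM} we call the grain distribution \emph{sparse} if $\E[\vol(C)]<\infty$. If it is not sparse, then $\mathscr V$ is almost surely empty for every $u>0$, see~\cite{Hall} and \cite[Proposition~1.1]{GKM}.
\medskip

There are two basic questions about the model at low intensity: whether the components of $\mathscr C$ are bounded, and whether $\mathscr V$ has an unbounded component. The grain distribution is \emph{robust} if $\mathscr C$ has an unbounded component for every $u>0$. We call it \emph{permeable} if, for some $u>0$, the set $\mathscr V$ has an unbounded component with positive probability, and \emph{impermeable} otherwise. We write $u_v$ for the supremum of these intensities, with $u_v=0$ in the impermeable case.
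\medskip

For balls of random radius both questions have the same answer. Gou\'er\'e~\cite{Gouere} proved that sparse distributions are non-robust, and Penrose~\cite{Penrose} and Ahlberg, Tassion and Teixeira~\cite{ATT} proved that they are permeable. Both statements fail for convex grains. Teixeira and Ungaretti~\cite{TU} considered planar ellipses with unit minor axis and a major axis with tail of order $r^{-\alpha}$. These are sparse for $\alpha>1$, but robust for $\alpha<2$ and impermeable for $\alpha\le2$. In~\cite{GKM} sufficient conditions for robustness and for non-robustness are given in every dimension, under the assumption of regularly varying diameters.

Less is known about the vacant set when $d\ge3$. Enclosing each grain in a ball shows that a finite $d$-th moment of the diameter implies permeability, but this ignores the shape of the grains. For infinite cylinders of fixed radius, vacancy percolation at low intensity was proved by Tykesson and Windisch~\cite{TW} for $d\ge4$ and by Hil\'ario, Sidoravicius and Teixeira~\cite{HST} for $d=3$.
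\medskip

In this paper we answer the second question for all rotation-invariant convex grains in all dimensions. The corresponding problem for robustness is not solved here. The answer is expressed through the diameters introduced in~\cite{GKM}.

\begin{mydef}\label{def:diam}
Let $K\subset\R^d$ be a convex body and $F_0=\R^d$. For $i=1,\dots,d$ let $D_K^{(i)}$ be the diameter of the orthogonal projection of $K$ onto $F_{i-1}$, let $p_K^{(i)}\in F_{i-1}$ be a unit vector in whose direction it is attained, and let $F_i$ be the orthogonal complement of $p_K^{(i)}$ in $F_{i-1}$. Ties are broken in any measurable way. Then $D_K^{(1)}\ge\dots\ge D_K^{(d)}$. We call
\[
a(K):=D_K^{(1)}\cdots D_K^{(d-1)}\qquad\text{and}\qquad b(K):=D_K^{(d-1)}
\]
the \emph{area} and the \emph{breadth} of $K$, and we put
\[
W(r):=r\,\E\big[a(C)\mathbf 1\{b(C)\ge r\}\big],\qquad W^*:=\sup_{r>0}W(r).
\]
\end{mydef}

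Roughly, $uW(r)$ is the mean number of grains that cross a given ball of radius $r$ like a wall. Our main result is the following.

\begin{theorem}\label{thm:main}
A rotation-invariant grain distribution is permeable if and only if it is sparse and
\begin{equation}\label{eq:crit}
\int_1^\infty W(r)^{d+1}\,\frac{\mathrm{d} r}{r}<\infty .
\end{equation}
\end{theorem}

The second result locates the transition. Let $\theta_r(u)$ be the probability that a component of $\mathscr V$ of diameter at least $r$ meets the closed ball $B_r(0)$.

\begin{theorem}\label{thm:two}
There are constants $0<c_-<c_+<\infty$, depending only on $d$, such that the following holds for every sparse rotation-invariant grain distribution.
\begin{enumerate}[(a)]
\item If $uW^*\le c_-$, then $\liminf_{r\to\infty}\theta_r(u)\ge\frac12$. If in addition \eqref{eq:crit} holds, then $\mathscr V$ has an unbounded component almost surely.
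\item If $uW^*\ge c_+$, then $\lim_{r\to\infty}\theta_r(u)=0$.
\end{enumerate}
In particular, every permeable grain distribution satisfies $c_-/W^*\le u_v\le c_+/W^*$.
\end{theorem}

\noindent\textit{Remarks:}
\begin{itemize}
\item The exponent $d+1$ is the smallest number of convex sets that can separate a point outside them from infinity. If \eqref{eq:crit} fails, the origin is surrounded by infinitely many simplices, each formed by $d+1$ grains. Theorem~\ref{thm:main} says that, for a sparse distribution, this is the only obstruction at low intensity.
\item If $W$ is bounded but \eqref{eq:crit} fails, there is a whole interval of intensities at which all vacant components are bounded although $\theta_r(u)$ does not tend to zero. For planar ellipses with $\alpha=2$ this behaviour was found in~\cite{TU}.
\item The proofs for balls in \cite{ATT,Penrose} work inside a two-dimensional plane. This cannot give \eqref{eq:crit} for $d\ge3$. Within a plane three grains suffice to enclose a point, and long thin grains act there as walls, see \cite[Proposition~5.6]{TW}.
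\end{itemize}

A slightly stronger condition is sufficient for arbitrary orientations of the grains.

\begin{theorem}\label{thm:three}
Let the law of $C$ be not necessarily rotation invariant. If
\[
u\,\E\big[D_C^{(1)}\cdots D_C^{(d-2)}\big(D_C^{(d-1)}\big)^2\big]\le c_-,
\]
then $\mathscr V$ has an unbounded component almost surely.
\end{theorem}

For balls this is the condition of \cite{ATT,Penrose}. We next return to the setting of~\cite{GKM}, where the tail of $D_C^{(k)}$ is regularly varying with index $-\alpha_k$, and $\alpha_k=\infty$ stands for a bounded diameter. Up to boundary cases, we can say exactly when these indices decide permeability.

\begin{corollary}\label{cor:index}
Let $0<\alpha_1\le\dots\le\alpha_d\le\infty$ and $S:=\frac1{\alpha_1}+\dots+\frac1{\alpha_{d-2}}+\frac2{\alpha_{d-1}}$.
\begin{enumerate}[(a)]
\item If $S<1$, every grain distribution with these indices is permeable.
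\item If $\alpha_{d-1}<d$, or $\alpha_k<k$ for some $k$, every grain distribution with these indices is impermeable.
\item If $S\ge1$, $\alpha_{d-1}>d$ and $\alpha_k>k$ for all $k$, there are both permeable and impermeable grain distributions with these indices.
\end{enumerate}
\end{corollary}

We illustrate the results with three families from~\cite{GKM}. In each of them $C$ is a centred ellipsoid with a uniformly random orientation.

\subsubsection*{Ellipsoids with long and short axes.}
Let $0\le m\le d-1$. Take $m$ axes of length one and $d-m$ axes of length $R$, where $R\ge1$ has an arbitrary law. Then
\begin{itemize}
\item for $m\ne1$, $C$ is permeable if and only if it is sparse, that is, $\E[R^{d-m}]<\infty$;
\item for $m=1$, $C$ is permeable if and only if $\int_1^\infty\big(r^d\,\P(R\ge r)\big)^{d+1}\dd r/r<\infty$.
\end{itemize}
For instance, if $\P(R\ge r)\sim r^{-d}(\log r)^{-\beta}$, then balls are permeable exactly for $\beta>1$, and plates ($m=1$) exactly for $\beta>1/(d+1)$. If $R$ has tail index $-\alpha$, then $C$ is robust for $\alpha<\min\{2(d-m),d\}$ by~\cite{GKM}. So if also $m\ge2$ and $\alpha>d-m$, both $\mathscr C$ and $\mathscr V$ have unbounded components at all small intensities.

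\subsubsection*{Ellipsoids with independent axes.}
Take independent axes $R_1,\dots,R_d\ge1$ whose tails are regularly varying with indices $-\beta_1,\dots,-\beta_d$, where $\beta_1\le\dots\le\beta_d<\infty$. Then
\begin{itemize}
\item $C$ is permeable if $\beta_1>1$ and $\beta_1+\dots+\beta_{d-1}>d$;
\item $C$ is impermeable if $\beta_1<1$ or $\beta_1+\dots+\beta_{d-1}<d$.
\end{itemize}

\subsubsection*{Ellipsoids with strongly dependent axes.}
In $\R^3$ take axes $D$, $D^\gamma$ and $1$, where $0<\gamma\le1$ and $\P(D\ge r)=r^{-\alpha}$ for $r\ge1$. Then
\begin{itemize}
\item $C$ is sparse if and only if $\alpha>1+\gamma$;
\item $C$ is permeable if and only if $\alpha>1+2\gamma$.
\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:imperm} contains the proofs of impermeability. The proof of permeability has two parts. In Section~\ref{sec:coarse} we show that, at any scale, the grains of much smaller breadth can be bypassed, however long they are. Such a grain is close to an affine subspace of codimension two, so it meets at most $d-1$ of any family of cubes in general position. A generalised H\"older inequality then takes the place of independence in a renormalisation scheme. In Section~\ref{sec:sharp} we deal with the remaining grains. We plan a route from one scale to a larger one and revise it whenever a grain is in the way. Convexity allows $d$ revisions, which produces the exponent $d+1$. The examples and Corollary~\ref{cor:index} are treated in Section~\ref{sec:examples}.

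\section{Proofs}\label{sec:proofs}

We write $B_r(x)$ for the closed ball, $P_E$ for the orthogonal projection onto a subspace $E$, and \emph{flat} for an affine subspace of dimension $d-2$. The letter $c$ denotes finite positive constants that depend only on $d$ and may change from one occurrence to the next. We first replace the grains by boxes, as in~\cite{GKM}.

\begin{lemma}\label{lem:box}
A convex body $K$ is contained in a box with sides $D_K^{(i)}$ in the directions $p_K^{(i)}$. It contains a parallel box with sides $\kappa D_K^{(i)}$, where $\kappa>0$ depends only on $d$.
\end{lemma}

\begin{proof}
The width of $K$ in direction $p_K^{(i)}$ is $D_K^{(i)}$, which gives the outer box. A $k$-dimensional convex body with a chord of length $s$ has volume at least $s/k$ times that of its projection along the chord. Hence $\vol(K)\ge\prod_iD^{(i)}_K/d!$. Map the outer box affinely onto the unit cube. The image of $K$ has volume at least $1/d!$ and surface area at most $2d$. Its inradius is at least the quotient of these numbers, so it contains an axis-parallel cube whose side depends only on $d$.
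\end{proof}

We use the inner boxes in Section~\ref{sec:imperm} and the outer boxes afterwards. From now on a grain $K$ is therefore a box, given by its centre $y$, an orthonormal frame $p_1,\dots,p_d$ and side lengths $D_1\ge\dots\ge D_d$. We set $a=D_1\cdots D_{d-1}$ and $b=D_{d-1}$, and define $W$ from these. Passing to outer boxes leaves $W$ unchanged, and passing to inner boxes replaces $W(r)$ by $\kappa^dW(r/\kappa)$. Neither affects sparseness or~\eqref{eq:crit}.

By the mapping theorem \cite[Theorem~5.1]{LP}, the boxes form a Poisson process $\mathcal X$ whose intensity $\Lambda$ is $u$ times the product of Lebesgue measure for the centre and the law of frame and sides. In the rotation-invariant case we may apply an independent uniform rotation to each body together with its boxes, and give the frame vectors independent random signs. The frame is then uniformly distributed and independent of the sides, so that $\Lambda$ is invariant under all isometries.

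As $W(r)/r$ is non-increasing, we have
\begin{equation}\label{eq:dyadic}
\tfrac12W(2r)\le W(t)\le 2W(r)\qquad\text{for } r\le t\le 2r .
\end{equation}
For a sparse distribution $\E[a]$ is finite, because $D_d$ is bounded away from zero. Then \eqref{eq:crit} is equivalent to $\sum_{n\ge0}W(2^nr)^{d+1}<\infty$ for any fixed $r>0$, and it implies $W^*<\infty$. Finally, dilating the whole model changes neither $uW^*$ nor $u\E[ab]$ nor the validity of~\eqref{eq:crit}.

\subsection{Criteria for impermeability}\label{sec:imperm}

Our construction extends the triangles of ellipses used in \cite{TW,TU}. Let $v_0,\dots,v_d$ be the vertices of a regular simplex inscribed in the unit sphere. Then $|v_i-v_j|>1$ for $i\ne j$, and $\max_i\langle\xi,v_i\rangle\ge|\xi|/d$ for all $\xi\in\R^d$. For $x\in\R^d$ and $r>0$ let $\mathcal A_i(x,r)$ be the set of boxes with
\[
b\ge16dr,\quad |p_d-v_i|\le\tfrac1{2d},\quad r\le\langle y-x,p_d\rangle<2r,\quad |\langle y-x,p_j\rangle|\le\tfrac14D_j\ \text{ for } j<d .
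\]
Integrating over the centre first, we find a constant $c_0>0$, depending only on $d$, with
\begin{equation}\label{eq:massA}
\Lambda(\mathcal A_i(x,r))=c_0\,uW(16dr).
\end{equation}
Under the normalised restriction of $\Lambda$ to $\mathcal A_i(x,r)$, the vector $p_d$ is uniform on its spherical cap.

\begin{lemma}\label{lem:simplex}
If $\mathcal X$ has a grain in each of $\mathcal A_0(x,r),\dots,\mathcal A_d(x,r)$, then every vacant component that meets $B_r(x)$ is contained in $B_{4dr}(x)$.
\end{lemma}

\begin{proof}
Let $x=0$. Write $q_i$ for the last frame vector of the $i$-th of these grains and $h_i\in[r,2r)$ for the scalar product of $q_i$ with its centre. The polyhedron $T=\{\xi:\langle\xi,q_i\rangle\le h_i\text{ for all }i\}$ contains $B_r(0)$. It lies in $B_{4dr}(0)$, since $\max_i\langle\xi,q_i\rangle\ge|\xi|/(2d)$. A point $\xi\in\partial T$ lies in the middle hyperplane of one of the grains, and for this grain $|\langle\xi-y,p_j\rangle|\le4dr+D_j/4\le D_j/2$ for $j<d$. So $\partial T$ is covered.
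\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
If the distribution is not sparse, the vacant set is empty. Suppose that it is sparse and \eqref{eq:crit} fails. The sets $\mathcal A_i(0,2^n)$, for $0\le i\le d$ and $n\ge0$, are pairwise disjoint. So the events that Lemma~\ref{lem:simplex} applies to $B_{2^n}(0)$ are independent, with probabilities
\[
\big(1-\exp(-c_0uW(16d\,2^n))\big)^{d+1}.
\]
These are not summable for any $u>0$. Almost surely infinitely many of the events occur, and all vacant components are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
We use embedded binary trees, as in R\'ath~\cite{Rath}. By \eqref{eq:massA} and a dilation it suffices to show that $\theta_r(u)\to0$ when $\mu:=\Lambda(\mathcal A_i(x,1))$ exceeds a constant depending only on $d$. Call $x$ \emph{open} if some $\mathcal A_i(x,1)$ contains no grain of $\mathcal X$.

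Let $\mathbb G_n=10^nd^{-1/2}\Z^d$, so that every point is within $10^n/2$ of $\mathbb G_n$. For $x\in\mathbb G_n$ define a family $\mathcal T_n(x)$ of finite sets. Put $\mathcal T_0(x)=\{\{x\}\}$, and let $\mathcal T_n(x)$ consist of the unions $T'\cup T''$ with $T'\in\mathcal T_{n-1}(x')$ and $T''\in\mathcal T_{n-1}(x'')$, where
\[
x',x''\in\mathbb G_{n-1}\cap B_{2\cdot10^n}(x),\qquad|x'-x''|\ge9\cdot10^{n-1}.
\]
By induction $|\mathcal T_n(x)|\le c^{2^n-1}$, and each $T\in\mathcal T_n(x)$ lies within $\frac{20}9\cdot10^n$ of $x$. Thus $T'$ and $T''$ are at distance at least $10^{n-1}$. It follows that $|T|=2^n$ and
\begin{equation}\label{eq:energy}
\sum_{\xi'\in T\setminus\{\xi\}}|\xi-\xi'|^{-1}\le\sum_{j\ge0}2^j10^{-j}\le2\qquad\text{for all }\xi\in T .
\end{equation}

Let $V$ be a vacant component of diameter greater than $\max\{2\cdot10^n,8d\}$ which meets $B_{10^n/2}(x)$. We claim that some $T\in\mathcal T_n(x)$ consists of open points. For $n=0$ this is Lemma~\ref{lem:simplex}. For $n\ge1$ take a point of $V\cap B_{10^n/2}(x)$ and a second point of $V$ at distance exactly $10^n$ from it. The points $x',x''\in\mathbb G_{n-1}$ nearest to them satisfy the conditions above, and the claim follows by induction.

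A box in $\mathcal A_i(\xi,1)\cap\mathcal A_j(\xi',1)$ has $|\langle\xi-\xi',p_d\rangle|\le1$, so this intersection has measure at most $c\mu/|\xi-\xi'|$. For any choice of indices $(i_\xi)_{\xi\in T}$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\[
\Lambda\Big(\bigcup_{\xi\in T}\mathcal A_{i_\xi}(\xi,1)\Big)\ge\frac{(2^n\mu)^2}{2^n\mu(1+2c)} .
\]
So all points of $T$ are open with probability at most $((d+1)e^{-\mu/c})^{2^n}$. For large $r$ take the largest $n$ with $2\cdot10^n<r$, and cover $B_r(0)$ by at most $c$ balls $B_{10^n/2}(x)$ with $x\in\mathbb G_n$. We obtain $\theta_r(u)\le c\,(ce^{-\mu/c})^{2^n}$, which tends to zero if $\mu$ is large enough.
\end{proof}

\subsection{Bypassing grains of small breadth}\label{sec:coarse}

This section does not use rotation invariance. We now work with the outer boxes, assume $W^*<\infty$, and dilate so that all side lengths are at least one. It is enough to avoid the \emph{boundaries} of the grains. Indeed, a connected set that misses $\partial K$ lies either inside or outside $K$, so an unbounded connected set that misses all boundaries is vacant.

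We smooth the function $W$. With $\zeta:=1/(8d)$ put
\[
w(r):=u\sup_{t\ge1}W(t)\min\{t/r,r/t\}^\zeta\qquad\text{for } r\ge1 .
\]
Then, for $r,t\ge1$,
\begin{equation}\label{eq:w}
uW(r)\le w(r)\le uW^*,\qquad w(t)\le\max\{t/r,r/t\}^\zeta\,w(r).
\end{equation}
By \eqref{eq:dyadic} we have $w(2^n)\le4u\sup_{i\ge0}W(2^i)2^{-\zeta|n-i|}$, and therefore
\begin{equation}\label{eq:wsum}
\sum_{n\ge0}w(2^n)^k\le c\sum_{n\ge0}\big(uW(2^n)\big)^k\qquad\text{for } k\in\{1,d+1\}.
\end{equation}
A box has $2d$ facets, and the $\rho$-neighbourhood of each has volume at most $2\rho\prod_{j<d}(D_j+2\rho)$. Hence, for all $x\in\R^d$, $\rho>0$ and $s\ge1$,
\begin{equation}\label{eq:hit}
\Lambda\big(b\ge s,\ \partial K\cap B_\rho(x)\ne\emptyset\big)\le4d\,\frac\rho s\Big(1+\frac{2\rho}s\Big)^{d-1}w(s).
\end{equation}

Fix $\ell:=10d^2$ and $N:=\ell(d-1)$. Connectivity in lattices always refers to nearest neighbours.

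\begin{lemma}\label{lem:position}
There are $\tau>0$ and $\lambda_0$, depending only on $d$, with the following property. Let $\lambda\ge\lambda_0$ be an integer, $\Gamma=\lambda^{-1}\Z^d\cap[-1,1]^d$ and $A\subset\Gamma$. If $\Gamma\setminus A$ has no component with at least $\frac34|\Gamma|$ points, then $A$ contains $N$ points such that no flat is within distance $\tau$ of $d$ of them.
\end{lemma}

\begin{proof}
Let $\delta\in(0,\frac14)$ be small, depending on $d$, and $\lambda_0=\sqrt d/\delta^2$. Choose points of $A$ one after another, each at distance at least $\delta^2$ from the affine hull of every nonempty set of at most $d-1$ earlier points.

Suppose that this stops with fewer than $N$ points. Then $A$ lies in the $\delta^2$-neighbourhood of the union of at most $2^N$ flats. Let $\Gamma'$ be the set of points of $\Gamma$ at distance at least $\delta$ from all these flats. As $|\Gamma\setminus\Gamma'|\le c\delta^2|\Gamma|$, we have $|\Gamma'|\ge\frac34|\Gamma|$ for small $\delta$. Take $x\in\Gamma'$ and one of the flats, and project along it onto a plane. Seen from the image of $x$, the disc of radius $2\delta^2$ around the image of the flat subtends an angle of at most $c\delta$. So the points $\xi\in[-1,1]^d$ for which the segment $[x,\xi]$ comes within $2\delta^2$ of one of the flats have volume at most $c\delta$.

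For small $\delta$, any $x,x'\in\Gamma'$ are thus joined in the cube by two segments that stay at distance more than $2\delta^2$ from the flats. The corners of the closed cells of $\Gamma$ met by these segments form a connected set. This set contains $x$ and $x'$, and it avoids $A$ because $\sqrt d/\lambda\le\delta^2$. So $\Gamma'$ lies in a single component of $\Gamma\setminus A$, a contradiction.

We therefore obtain $N$ points, and any $d$ of them span a simplex of $(d-1)$-volume at least $\delta^{2(d-1)}/(d-1)!$. This volume is a locally Lipschitz function of the vertices and vanishes if they lie in a flat. So $d$ points of the cube within distance $\tau\le1$ of a flat span a volume of at most $c\tau$, and it remains to take $\tau$ small.
\end{proof}

Fix an integer $\lambda\ge\max\{\lambda_0,32\sqrt d,(2\sqrt d+1)/\tau\}$, depending only on $d$. A grain has \emph{level} $n\ge1$ if $\lambda^{n-1}\le b<\lambda^n$. A \emph{site} of level $n\ge0$ is a pair $(n,x)$ with $x\in\lambda^n\Z^d$, which we often identify with $x$. Its \emph{cube} is $Q_n(x)=x+[-2\lambda^n,2\lambda^n]^d$. For $n\ge1$ its \emph{children} are the $(2\lambda+1)^d$ sites of level $n-1$ in $x+[-\lambda^n,\lambda^n]^d$. The cubes of the children are contained in $Q_n(x)$.

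We define good sites recursively, in the manner of fractal percolation~\cite{CCD}. All sites of level zero are good. A site $(n,x)$ with $n\ge1$ is
\begin{itemize}
\item \emph{hit} if $Q_n(x)$ meets the boundary of a grain of level $n$;
\item \emph{crowded} if the set of its good children has no component containing at least three quarters of all its children;
\item \emph{good} if it is neither hit nor crowded, and \emph{bad} otherwise.
\end{itemize}
Whether $(n,x)$ is good depends only on the grains of level at most $n$ whose boundary meets $Q_n(x)$. Distant sites are not independent, because the grains may be arbitrarily long. We use the following form of H\"older's inequality, due to Finner~\cite{Finner}. \emph{Suppose that the events $A_1,\dots,A_N$ are determined by finitely many independent random elements, each of which is used by at most $k$ of the events. Then}
\begin{equation}\label{eq:finner}
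\P(A_1\cap\dots\cap A_N)\le\prod_{i=1}^N\P(A_i)^{1/k}.
\end{equation}

\begin{lemma}\label{lem:crowded}
There is $c_->0$, depending only on $d$, such that, if $uW^*\le c_-$, a site of level $n\ge1$ is crowded with probability at most $c\,w(\lambda^n)^\ell$.
\end{lemma}

\begin{proof}
Let $\pi_n$ and $\chi_n$ be the probabilities that a site of level $n$ is bad, respectively crowded. Call $N$ children of a site of level $n$ \emph{generic} if no flat is within distance $\tau\lambda^n$ of $d$ of them. By Lemma~\ref{lem:position}, a crowded site has $N$ generic children which are all bad.

Fix $N$ generic children. Every grain lies within distance $b$ of the flat through its centre spanned by $p_1,\dots,p_{d-2}$. If a grain of level at most $n-1$ meets the cube of a child, that child is within $(2\sqrt d+1)\lambda^{n-1}\le\tau\lambda^n$ of this flat. So the grain meets at most $d-1$ of the $N$ cubes. Split the grains of level at most $n-1$ according to which of the $N$ cubes their boundary meets. This gives finitely many independent Poisson processes, each of which influences at most $d-1$ of the children. By \eqref{eq:finner}, all $N$ children are bad with probability at most $\pi_{n-1}^{N/(d-1)}=\pi_{n-1}^\ell$.

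With $M=(2\lambda+1)^{dN}$, and using \eqref{eq:hit} and \eqref{eq:w} for the probability of being hit, we get
\[
\chi_n\le M\pi_{n-1}^\ell,\qquad\pi_n\le c_1w(\lambda^n)+M\pi_{n-1}^\ell,\qquad\pi_0=0,
\]
where $c_1$ depends only on $d$. This is a recursion of the kind used in~\cite{Gouere}. Choose $c_-\le1$ with $M(2c_1c_-)^{\ell-1}\le1/\lambda$. By induction $\pi_n\le2c_1c_-$ and $\pi_n\le c_1w(\lambda^n)+\pi_{n-1}/\lambda$. Hence, by \eqref{eq:w},
\[
\pi_n\le c_1\sum_{i=0}^{n-1}\lambda^{-i}w(\lambda^{n-i})\le c\,w(\lambda^n),
\]
and the bound on $\chi_n$ follows.
\end{proof}

From now on we assume $uW^*\le c_-$. For a good site of level $n\ge1$ let $G_n(x)$ be the large component of its good children. Put
\[
U_0(x):=x+[-1,1]^d,\qquad U_n(x):=\bigcup_{x'\in G_n(x)}U_{n-1}(x').
\]
Neighbouring sites $x,x'$ share more than half of their children, so $G_n(x)\cap G_n(x')\ne\emptyset$ if both are good. By induction we obtain, for good sites,
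\begin{enumerate}[(i)]
\item $U_n(x)$ is a nonempty connected subset of $Q_n(x)$;
\item $U_n(x)$ meets no boundary of a grain of level at most $n$;
\item $U_n(x)\cap U_n(x')\ne\emptyset$ if $x$ and $x'$ are neighbours.
\end{enumerate}

\begin{mydef}
Let $L:=\lambda^4$ and $t\ge L$. A grain \emph{blocks} the ball $B_t(x)$ if $b\ge t/L$ and $\partial K\cap B_t(x)\ne\emptyset$. A level $n$ is \emph{relevant} to this ball if $t\lambda^{-3}\le\lambda^n\le t\lambda^{-1}$. The ball is \emph{clear} if no grain blocks it and it contains no crowded site of a relevant level. Two balls $B_t(x)$ and $B_{t'}(x')$ with $t\le t'$ are \emph{linked} if $t'\le2t$ and $|x-x'|\le t/4$.
\end{mydef}

By \eqref{eq:w}, \eqref{eq:hit} and Lemma~\ref{lem:crowded},
\begin{equation}\label{eq:clear}
\P\big(B_t(x)\text{ is not clear}\big)\le c\,w(t).
\end{equation}
We decrease $c_-$ so that the right-hand side is at most $\frac12$.

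\begin{lemma}\label{lem:clear}
To every clear ball $B=B_t(x)$ one can assign a connected set $U(B)$ which meets no boundary of a grain and comes within $t/8$ of every point of $B_{t/2}(x)$. The sets assigned to two linked clear balls intersect.
\end{lemma}

\begin{proof}
Consider the sites $(n,x')$ with $n$ relevant and $x'\in B_{t/2}(x)$. Their cubes lie in $B$. Grains of level at least $n$ have $b\ge t/L$, so their boundaries miss $B$. Hence these sites are good, and by (ii) their sets $U_n(x')$ meet no boundary at all. Let $U(B)$ be the union of these sets. Every point of $B_{t/2}(x)$ is within $2\sqrt d\lambda^n$ of such a site of level $n$, and thus within $4\sqrt d\lambda^n\le t/8$ of $U(B)$.

Let $x_n$ be a site of level $n$ nearest to $x$. Any site of this level in $B_{t/2}(x)$ can be moved to $x_n$ in lattice steps that do not increase the distance to $x$. By (i) and (iii), the union over one level is therefore connected. If $n-1$ and $n$ are both relevant, the children of $x_n$ lie in $B_{t/2}(x)$, so $U_n(x_n)$ is contained in the union over level $n-1$. Thus $U(B)$ is connected.

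If $B_t(x)$ and $B_{t'}(x')$ are linked, any $n$ with $2t\lambda^{-3}\le\lambda^n\le t\lambda^{-1}$ is relevant to both, and such an $n$ exists. As $|x_n-x|\le t/4$, the set $U_n(x_n)$ is part of both unions.
\end{proof}

A \emph{chain} is a sequence of clear balls in which consecutive balls are linked. By Lemma~\ref{lem:clear}, a chain with unbounded radii yields an unbounded vacant component.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $W^*\le\E[ab]$ and $\sum_{n\ge0}W(2^n)\le2\E[ab]$. By \eqref{eq:wsum}, \eqref{eq:clear} and the Borel--Cantelli lemma, $B_{2^n}(0)$ is almost surely clear for all large $n$. These balls form a chain.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{thm:two}(a)]
For large $r$ the ball $B=B_{2r}(0)$ is clear with probability at least $\frac12$. In this case $U(B)$ meets $B_r(0)$, has diameter at least $r$, and its convex hull contains the origin. If $U(B)$ is not vacant, it lies inside a grain, which then contains the origin and has diameter at least $r$. The probability that such a grain exists tends to zero, because the mean number of grains containing the origin is finite.
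\end{proof}

\subsection{The sharp criterion for permeability}\label{sec:sharp}

We return to the rotation-invariant case and keep the assumption $uW^*\le c_-$. Call the origin \emph{$r$-free} if no grain with $b\ge r/L$ meets $B_{4r}(0)$. The key step is to improve the error $w(r)$ in \eqref{eq:clear} to $w(r)^{d+1}$.

\begin{proposition}\label{prop:step}
Let $r\ge L$ be a power of two with $w(r)\le\frac12$. Outside an event of probability at most $c\,w(r)^{d+1}$ the following holds. If the origin is $r$-free, then there is a power of two $H>r$ such that the origin is $H$-free and a finite chain leads from $B_r(0)$ to $B_H(0)$.
\end{proposition}

We fix such an $r$ until the proposition is proved.

\paragraph{Routes.}
Let $z\in\R^d$, let $H\ge2r$ be a power of two, and write $Z:=1+|z|$. The \emph{route} $(z,H)$ is a sequence of balls in two legs. The first leg consists of the balls
\[
B_t\big((t-r)z\big),\qquad t=\min\big\{H,\ r\big(1+\tfrac1{4Z}\big)^j\big\},\quad j=0,1,\dots,
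\]
until the radius $H$ is reached. The second leg consists of balls of radius $H$ whose centres move from $(H-r)z$ to the origin in $\lceil4Z\rceil$ equal steps. The route starts with $B_r(0)$, ends with $B_H(0)$, and consecutive balls are linked. It has at most $cZ\log(H/r)$ balls, all contained in $B_{ZH}(0)$.

An \emph{obstacle} for the route is a box $K$, disjoint from $B_{4r}(0)$, which either blocks a ball of the route, or has $b\ge H/L$ and meets $B_{4H}(0)$. Let $\mathcal O(z,H)$ be the set of obstacles. We note two consequences of the definition.
\begin{enumerate}[(O1)]
\item For each $K\in\mathcal O(z,H)$ there is a ball $B_t(x)$ of the route with $b\ge t/L$ and $\partial K\cap B_{4t}(x)\ne\emptyset$.
\item If the origin is $r$-free and $\mathcal X$ contains no obstacle, then no ball of the route is blocked and the origin is $H$-free.
\end{enumerate}

\paragraph{Revising a route.}
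A \emph{state} is a triple $(z,H,E)$, where $(z,H)$ is a route and $E$ is a linear subspace of $\R^d$. The subspace records the directions in which $z$ may still be changed. Suppose that $e:=\dim E\ge1$, and let $K$ be a box not containing the origin. Write $hv$, with $h>0$ and $|v|=1$, for the point of $K$ nearest to the origin. Let $\Pi$ be the plane spanned by $p_{d-1}$ and $p_d$, and put
\[
X:=\max\{|P_Ep|: p\in\Pi,\ |p|=1\},\qquad\eta:=\tfrac18\min\{1,h/b\}.
\]
Choose, measurably, a maximiser $p$ with $\langle P_Ev,P_Ep\rangle\ge0$, and set
\[
\nu:=v+\eta p,\qquad Y:=|P_E\nu| .
\]
Then
\begin{equation}\label{eq:Y}
\max\{|P_Ev|,\eta X\}\le Y\le|\nu|\le2 .
\end{equation}
In particular $Y>0$ for $\Lambda$-almost every $K$, and we ignore the exceptional set. For $\xi\in K$ we have $\langle\xi,v\rangle\ge h$ by convexity. We also have $\langle\xi,p\rangle\ge-h-2b$, since $K$ has width at most $2b$ in direction $p$. Hence
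\begin{equation}\label{eq:separate}
\langle\xi,\nu\rangle\ge h-\eta(h+2b)\ge h/2\qquad\text{for all }\xi\in K .
\end{equation}
Thus $\nu$ still separates $K$ from the origin. The tilt from $v$ to $\nu$ makes small values of $Y$ less likely, which is needed in Lemma~\ref{lem:onestep}.

We define the state $(z',H',E')$ \emph{revised by $K$} by
\[
z':=z-\frac{2+\langle z,\nu\rangle}{Y^2}\,P_E\nu,\qquad E':=E\cap\nu^\perp,
\]
and by letting $H'$ be the smallest power of two with $H'\ge H$ and $H'>Lb$. Then $\langle z',\nu\rangle=-2$ and $\dim E'=e-1$. For $Z'=1+|z'|$ we get from \eqref{eq:Y} that
\begin{equation}\label{eq:growth}
Z'\le Z(1+2/Y)\le4Z/Y,\qquad H'\le2LH(1+b/H).
\end{equation}

Start from $(z_0,H_0,E_0)=(0,2r,\R^d)$. For $0\le k\le d+1$, call a sequence of boxes $(K_1,\dots,K_k)$ \emph{admissible} if $K_i\in\mathcal O(z_{i-1},H_{i-1})$ for all $i\le k$. Here $(z_i,H_i,E_i)$, for $i\le d$, is the state $(z_{i-1},H_{i-1},E_{i-1})$ revised by $K_i$. We write $Z_i=1+|z_i|$, and $\mathcal S_k$ for the set of admissible sequences of length $k$.

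\begin{lemma}\label{lem:distinct}
The entries of an admissible sequence are distinct.
\end{lemma}

\begin{proof}
It suffices to show that $K_i\notin\mathcal O(z_k,H_k)$ for $i\le k\le d$. Let $\nu_i$ be the vector used in the revision by $K_i$. All later changes of $z$ lie in $E_i\subset\nu_i^\perp$, so $\langle z_k,\nu_i\rangle=-2$. A point $\xi$ in a ball $B_t((t-r)z_k)$ of the first leg therefore satisfies
\[
\langle\xi,\nu_i\rangle\le-2(t-r)+2t=2r .
\]
As $K_i$ has $h>4r$, it misses these balls by \eqref{eq:separate}. Its breadth is less than $H_k/L$, so it blocks no ball of the second leg and is not an obstacle of the second kind either.
\end{proof}

\begin{lemma}\label{lem:onestep}
For every state $(z,H,E)$ with $e=\dim E\ge1$ and every $\beta\in[0,\frac34]$,
\[
\int_{\mathcal O(z,H)}Y^{-e}\,(1+b/H)^\beta\dd\Lambda\le c\,w(r)\,Z\,(H/r)^{2\zeta}.
\]
\end{lemma}

\begin{proof}
A uniform unit vector $p$ satisfies $\P(|P_Ep|\le s)\le cs^e$ for all $s>0$. A uniform plane $\Pi$ is spanned by two independent vectors of this kind, and so satisfies $\P(X\le s)\le cs^{2e}$.

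Let $\mathcal M$ be a set of boxes of finite positive measure which is invariant under the rotations about some point. Under the normalised restriction of $\Lambda$ to $\mathcal M$ the plane $\Pi$ is uniform, whence
\begin{equation}\label{eq:far}
\int_{\mathcal M}X^{-e}\dd\Lambda\le c\,\Lambda(\mathcal M).
\end{equation}
If this point is the origin and the boxes of $\mathcal M$ do not contain it, then $v$ is uniform as well. If moreover $\eta\ge\eta_0$ on $\mathcal M$, where $0<\eta_0\le\frac18$, then by \eqref{eq:Y} the event $Y\le s$ has probability at most $c\min\{1,s^e,(s/\eta_0)^{2e}\}$. Integrating against $es^{-e-1}\dd s$, separately over $s<\eta_0^2$, $\eta_0^2\le s\le1$ and $s>1$, gives
\begin{equation}\label{eq:near}
\int_{\mathcal M}Y^{-e}\dd\Lambda\le c\log(1/\eta_0)\,\Lambda(\mathcal M).
\end{equation}
We now split the obstacles in two groups. Note that $\beta+\zeta\le\frac{13}{16}$.

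\emph{Obstacles with $h>b$.} Here $Y\ge X/8$. For a ball $B_t(x)$ of the route and $i\ge0$ let
\[
\mathcal M=\big\{2^it/L\le b<2^{i+1}t/L,\ \partial K\cap B_{4t}(x)\ne\emptyset\big\}.
\]
By (O1) these sets cover $\mathcal O(z,H)$. Each is invariant under the rotations about its point $x$. Since $r\le t\le H$, we have $1+b/H\le2^{i+2}$ on $\mathcal M$, and \eqref{eq:hit} and \eqref{eq:w} give
\[
\Lambda(\mathcal M)\le c\,2^{-i}w(2^it/L)\le c\,2^{-i}(2^iH/r)^\zeta\,w(r).
\]
We apply \eqref{eq:far} and sum over $i$ and over the at most $cZ\log(H/r)\le cZ(H/r)^\zeta$ balls of the route. The contribution of this group is at most $c\,w(r)Z(H/r)^{2\zeta}$.

\emph{Obstacles with $h\le b$.} By (O1) every obstacle has $4r<h\le4ZH$. So this group is covered by the sets
\[
\mathcal M=\big\{2^jr\le h<2^{j+1}r,\ \ 2^{i+j}r\le b<2^{i+j+1}r\big\},\qquad i,j\ge0,\quad2^jr\le4ZH,
\]
which are invariant under the rotations about the origin. On $\mathcal M$ we have $\eta\ge2^{-i-4}$ and $1+b/H\le c2^iZ$, and $\partial K$ meets $B_{2^{j+1}r}(0)$. Thus $\Lambda(\mathcal M)\le c\,2^{-i}2^{\zeta(i+j)}w(r)$ by \eqref{eq:hit} and \eqref{eq:w}. By \eqref{eq:near} the contribution of this group is at most
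\[
c\,w(r)Z^\beta\sum_{i\ge0}(i+1)2^{-i(1-\beta-\zeta)}\sum_{0\le j\le\log_2(4ZH/r)}2^{\zeta j}\le c\,w(r)\,Z^{\beta+\zeta}(H/r)^\zeta .
\]
This is also bounded as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Write $w=w(r)$. For $0\le k\le d$ let $\beta_k=\frac14+2\zeta(d+1-k)\in[\frac14,\frac34]$ and
\[
I_k:=\int_{\mathcal S_k}Z_k^{d+1-k}\,(H_k/r)^{\beta_k}\dd\Lambda^{k},
\]
so that $I_0=2^{\beta_0}$. For $k<d$ we have $\dim E_k=d-k$. By \eqref{eq:growth}, the integrand of $I_{k+1}$ is at most
\[
c\,Z_k^{d-k}(H_k/r)^{\beta_{k+1}}\cdot Y^{-(d-k)}(1+b/H_k)^{\beta_{k+1}},
\]
where $Y$ and $b$ refer to $K_{k+1}$. Integrating over $K_{k+1}$ with Lemma~\ref{lem:onestep} gives $I_{k+1}\le cwI_k$. The same lemma with $E=\R^d$ and $\beta=0$, together with $Y\le2$, gives $\Lambda(\mathcal O(z_d,H_d))\le cwZ_d(H_d/r)^{2\zeta}$. Consequently
\begin{equation}\label{eq:Ik}
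I_k\le cw^k\ \text{ for } k\le d,\qquad\text{and}\qquad\Lambda^{d+1}(\mathcal S_{d+1})\le cwI_d\le cw^{d+1}.
\end{equation}

Put $\Theta:=w^{-4d}\ge2$. We discard the following three events.
\begin{enumerate}[(E1)]
\item $\mathcal X$ contains an admissible sequence of length $d+1$.
\item $\mathcal X$ contains an admissible sequence of length $k\in\{1,\dots,d\}$ with $Z_kH_k>\Theta r$.
\item $B_{\Theta r}(0)$ contains a crowded site of a level $n$ with $r\lambda^{-3}\le\lambda^n\le\Theta r$.
\end{enumerate}
By Lemma~\ref{lem:distinct} and the multivariate Mecke formula \cite[Theorem~4.4]{LP}, the expected number of sequences from $\mathcal X$ in a subset of $\mathcal S_k$ equals the $\Lambda^k$-measure of that subset. So (E1) has probability at most $cw^{d+1}$ by \eqref{eq:Ik}. The integrand of $I_k$ is at least $(Z_kH_k/r)^{1/4}$, so (E2) has probability at most
\[
\Theta^{-1/4}\sum_{k=1}^dI_k\le cw^{d+1}.
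\]
In (E3) there are at most $c\Theta^d$ sites to consider, and their levels satisfy $w(\lambda^n)\le c\Theta^\zeta w=cw^{1/2}$ by \eqref{eq:w}. By Lemma~\ref{lem:crowded}, (E3) has probability at most
\[
c\,w^{-4d^2}w^{\ell/2}=c\,w^{d^2}\le cw^{d+1}.
\]

Suppose that none of the three events occurs and that the origin is $r$-free. Take an admissible sequence from $\mathcal X$ of maximal length $k$, possibly the empty one. Then $k\le d$, and $\mathcal X$ contains no obstacle for the route $(z_k,H_k)$. By (O2) no ball of this route is blocked and the origin is $H_k$-free. Since $Z_kH_k\le\Theta r$, the balls of the route lie in $B_{\Theta r}(0)$ and have radii in $[r,\Theta r]$. As (E3) does not occur, they are clear, and the route is the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a) and of sufficiency in Theorem~\ref{thm:main}]
Let the distribution be sparse and satisfy \eqref{eq:crit}. Then $W^*<\infty$, and we take any $u>0$ with $uW^*\le c_-$. By \eqref{eq:wsum} we have $\sum_nw(2^n)^{d+1}<\infty$. By the Borel--Cantelli lemma, almost surely the conclusion of Proposition~\ref{prop:step} holds for $r=2^n$ and all large $n$.

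A grain that meets $B_{4r}(0)$ either contains the origin or has a boundary point in this ball. By \eqref{eq:hit} and sparseness,
\[
\P(\text{the origin is not $2^n$-free})\le c\,w(2^n)+u\,\E\big[D_1\cdots D_d\,\mathbf 1\{b\ge2^n/L\}\big]\longrightarrow0 .
\]
So almost surely the origin is $2^n$-free for infinitely many $n$. Starting from a sufficiently large such $n$, we apply Proposition~\ref{prop:step} repeatedly and concatenate the chains. The result is a chain with unbounded radii, and hence an unbounded vacant component.
\end{proof}

The bounds on $u_v$ in Theorem~\ref{thm:two} follow from (a) and (b), because $\theta_r(u)\to0$ rules out an unbounded vacant component.

\section{Examples}\label{sec:examples}

The diameters of an ellipsoid are the lengths of its axes in decreasing order.

\subsection{Ellipsoids with long and short axes}
If $m\ne1$, then $a(C)b(C)=R^{d-m}$, which is a constant multiple of the volume. So Theorem~\ref{thm:three} shows that a sparse distribution is permeable.

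If $m=1$, then $W(r)=r\,\E[R^{d-1}\mathbf 1\{R\ge r\}]$. With $g(r)=r^d\,\P(R\ge r)$, a dyadic decomposition gives
\[
g(r)\le W(r)\le2^{d-1}\sum_{i\ge0}2^{-i}g(2^ir).
\]
By Minkowski's inequality, \eqref{eq:crit} is equivalent to $\int_1^\infty g(r)^{d+1}\dd r/r<\infty$. In this case $W$ is finite, so that $\E[R^{d-1}]<\infty$ and the distribution is sparse.

\subsection{Ellipsoids with independent axes}
The distribution is sparse if $\beta_1>1$ and not sparse if $\beta_1<1$. By independence,
\[
r\prod_{i<d}\E\big[R_i\mathbf 1\{R_i\ge r\}\big]\le W(r)\le r\sum_{j=1}^d\prod_{i\ne j}\E\big[R_i\mathbf 1\{R_i\ge r\}\big].
\]
Whenever the mean volume is finite, regular variation gives $\E[R_i\mathbf 1\{R_i\ge r\}]=r^{1-\beta_i+o(1)}$. Hence $W(r)=r^{d-\beta_1-\dots-\beta_{d-1}+o(1)}$, and both claims follow from Theorem~\ref{thm:main}.

\subsection{Ellipsoids with strongly dependent axes}
The volume is a constant multiple of $D^{1+\gamma}$, so the distribution is sparse exactly for $\alpha>1+\gamma$. In this case, for $r\ge1$,
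\[
W(r)=r\,\E\big[D^{1+\gamma}\mathbf 1\{D\ge r^{1/\gamma}\}\big]=\frac{\alpha}{\alpha-1-\gamma}\,r^{(1+2\gamma-\alpha)/\gamma},
\]
and \eqref{eq:crit} holds exactly for $\alpha>1+2\gamma$.

\subsection{When tail indices decide permeability}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
(a) The moments of $D_C^{(k)}$ of order less than $\alpha_k$ are finite. If $S<1$, H\"older's inequality gives $\E[a(C)b(C)]<\infty$, and Theorem~\ref{thm:three} applies.

(b) If $\alpha_{d-1}<d$, then $W(r)\ge r^d\,\P(b(C)\ge r)\to\infty$, so \eqref{eq:crit} fails. If $\alpha_k<k$, then $\E[(D_C^{(k)})^k]=\infty$. As all diameters are at least $2\epsilon$, Lemma~\ref{lem:box} shows that the distribution is not sparse.

(c) Let $T$ be uniform on $(0,1)$. First take the uniformly oriented ellipsoid with axes $T^{-1/\alpha_1},\dots,T^{-1/\alpha_d}$, which has the given indices, and let $s=\sum_{k<d}1/\alpha_k$. If $s\ge1$, it is not sparse. If $s<1$, then $S\ge1$ forces $\alpha_{d-1}<\infty$, and for $r\ge1$
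\[
W(r)=r\int_0^{r^{-\alpha_{d-1}}}t^{-s}\dd t=\frac{r^{\alpha_{d-1}(S-1)}}{1-s}\ge1 .
\]
In both cases the distribution is impermeable.

Next choose $k\in\{1,\dots,d\}$ uniformly and independently of $T$, and take the uniformly oriented ellipsoid with $k$ axes of length $T^{-1/\alpha_k}$ and $d-k$ axes of length one. For $r>1$ we have $\P(D_C^{(i)}\ge r)=\frac1d\sum_{k\ge i}r^{-\alpha_k}$, so the indices are again the given ones. Moreover
\[
\E[a(C)b(C)]=\frac1d\sum_{k\le d-2}\E\big[T^{-k/\alpha_k}\big]+\frac1d\sum_{k\ge d-1}\E\big[T^{-d/\alpha_k}\big]<\infty,
\]
because $\alpha_k>k$ and $\alpha_d\ge\alpha_{d-1}>d$. By Theorem~\ref{thm:three} this distribution is permeable.
\end{proof}

\end{document}
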